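\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{\bf Theorem}
\newtheorem{Lemma}[Theorem]{\bf Lemma}
\newtheorem{Proposition}[Theorem]{\bf Proposition}
\newtheorem{Corollary}[Theorem]{\bf Corollary}
\def\k{{\bf k}}
\def\CM{{\mathcal M}}
\def\CC{{\mathcal C}}
\def\la{\langle}
\def\ra{\rangle}
\def\act{\triangleright}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\can}{can}

\begin{document}

\title{The planar algebra of a Hopf algebroid with a Frobenius integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05; Secondary 46L37, 18M30}

\begin{abstract}
We classify the planar algebras of depth two over any commutative ring,
without assuming connectedness, irreducibility, sphericality, non-degeneracy
or a non-zero modulus. Each is presented by generators and relations coming
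from a Hopf algebroid with a Frobenius integral and involutive antipode,
together with data for the $0$-boxes, and this gives an equivalence of
categories. Over a field, a finite-dimensional Hopf algebra occurs exactly when
its distinguished grouplike element implements the square of the antipode.
Every finite-dimensional Hopf algebra is a subquotient of one that occurs.
\end{abstract}

\maketitle

We fix a non-zero commutative ring $\k$, over which all algebras are taken.
Kodiyalam and Sunder \cite{KdySnd} proved that, over an algebraically closed
field, semisimple and cosemisimple Hopf algebras correspond bijectively to
those planar algebras of depth two that are connected, irreducible, spherical,
non-degenerate and of non-zero modulus. We remove every hypothesis except depth
two. The result, Theorem \ref{main}, is an equivalence of categories between
depth two planar algebras and explicit Hopf algebroid data. It comes with a
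presentation by generators and relations, and it also covers \emph{rigid}
planar algebras, in which turning a box through $2\pi$ may change it.

We then work out the connected irreducible case. Over a field, the rigid planar
algebras of this kind correspond to \emph{all} finite-dimensional Hopf algebras
with a chosen non-zero left integral $h$. One obtains a planar algebra in
Jones' sense exactly when
\[
S^2(a)=\alpha^{-1}(a_1)\,a_2\,\alpha(a_3),\qquad\mbox{where } ha=\alpha(a)h
\]
(Theorem \ref{irred}). This fails for some Hopf algebras, but every
finite-dimensional Hopf algebra is a subquotient of one for which it holds
(Theorem \ref{subq}).

The closest earlier work is that of B\"ohm and Szlach\'anyi
\cite{BhmSzl,Szl}. Extending results of M\"uger \cite{Mgr}, they attach a Hopf
algebroid to a depth two Frobenius $1$-cell, and show that every Hopf algebroid
with a suitable integral arises from some such $1$-cell. Propositions
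\ref{model} and \ref{datum} below are versions of their two constructions,
proved here in the form we need. For $C^*$-algebras the reducible case is
treated in \cite{NksVnr,Das}. Recently Ghosh and Palcoux \cite{GhsPlc} showed
that a connected algebra of depth two generating a finite tensor category over
a field is the regular comodule algebra of a Hopf algebra. They do not assume
the algebra to be Frobenius, but they need irreducibility and the ambient
finite tensor category. What we add is a complete invariant for arbitrary depth
two planar algebras, the presentation that recovers the planar algebra from it,
and the determination of which invariants belong to planar algebras in Jones'
sense.

\section{Hopf algebroids and Frobenius integrals}

A \emph{(left) bialgebroid} consists of the following. There are algebras $A$
and $B$, a homomorphism $s:B\to A$ and an antihomomorphism $t:B\to A$ with
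commuting images. Every left $A$-module is then a $B$-bimodule by
$b\cdot x\cdot b'=s(b)t(b')x$, and we write the product of $B$ with a dot as
well. There are also $B$-bimodule maps $\Delta:A\to A\otimes_BA$, written
$\Delta(a)=a_1\otimes a_2$, and $\epsilon:A\to B$. These are coassociative and
counital, and satisfy
\begin{gather*}
a_1t(b)\otimes a_2=a_1\otimes a_2s(b),\qquad \Delta(1)=1\otimes1,\qquad
\Delta(aa')=a_1a'_1\otimes a_2a'_2,\\
\epsilon(1)=1,\qquad
\epsilon(aa')=\epsilon(a\,s\epsilon(a'))=\epsilon(a\,t\epsilon(a')).
\end{gather*}
The category $\CM$ of left $A$-modules is monoidal under $\otimes_B$. Its unit
is $B$, with action $a\act b=\epsilon(a\,s(b))$, and $(A,\Delta,\epsilon)$ is a
coalgebra in $\CM$. We call $A$ a \emph{Hopf algebroid} if it is a
$\times_B$-Hopf algebra in the sense of \cite{Sch}, that is, if
\[
\can:A\otimes_{t(B)}A\to A\otimes_BA,\qquad a\otimes a'\mapsto a_1\otimes a_2a',
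\]
is bijective. Here the first tensor product is over the subalgebra $t(B)$. For
$B=\k$ this is an ordinary Hopf algebra.

A \emph{Frobenius integral} is an element $h\in A$ such that
$ah=s\epsilon(a)h$ for all $a$, and for which there is a $B$-bimodule map
$\la\ ,\ \ra:A\otimes_BA\to B$ with
\begin{equation}\label{dual}
\la a,h_1\ra\cdot h_2=a=h_1\cdot\la h_2,a\ra\qquad(a\in A).
\end{equation}
The first condition makes $\eta:B\to A$, $b\mapsto s(b)h$, a morphism of $\CM$.
The second says that $\Delta\eta$ is the coevaluation of a self-duality of the
bimodule $A$. In particular the pairing is unique.

\begin{Lemma}\label{galois}
A bialgebroid with a Frobenius integral is a Hopf algebroid if and only if its
pairing is $A$-linear.
\end{Lemma}

\begin{proof}
For $N\in\CM$, composition with $\can$ is the map $r_N:f\mapsto f(1\otimes-)$
from $\Hom_A(A\otimes_BA,N)$ to the right $B$-module maps $A\to N$. By Yoneda's
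lemma, $\can$ is bijective if and only if every $r_N$ is.

If $r_B$ is bijective, choose an $A$-linear $f$ with $f(1\otimes a)=\la1,a\ra$.
The map $a\mapsto f(a\otimes h_1)\cdot h_2$ is $A$-linear and fixes $1$, so it
is the identity. Hence
$\la a,a'\ra=f(a\otimes h_1)\cdot\la h_2,a'\ra=f(a\otimes a')$.

If the pairing is $A$-linear, then $A$ is self-dual in $\CM$, so
\[
N\otimes_BA=\Hom_A(A,N\otimes_BA)\cong\Hom_A(A\otimes_BA,N).
\]
Following this by $r_N$ gives $n\otimes a\mapsto n\cdot\la a,-\ra$, which has
the inverse $g\mapsto g(h_1)\otimes h_2$. So $r_N$ is bijective.
\end{proof}

Let $h$ be a Frobenius integral in a Hopf algebroid, and put
\begin{equation}\label{derived}
a*a'=a_1\cdot\la a_2,a'\ra,\qquad \sigma(a)=\la1,h_1a\ra\cdot h_2,\qquad
\phi(a)=\la a,1\ra.
\end{equation}
In any monoidal category, a coalgebra with a map $\eta$ from the unit object
such that $\Delta\eta$ is a coevaluation is a Frobenius algebra with unit
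$\eta$ (see \cite{Str}). By Lemma \ref{galois}, therefore,
$(A,*,\eta,\Delta,\epsilon)$ is a Frobenius algebra in $\CM$, and also
$a*a'=\la a,a'_1\ra\cdot a'_2$. We call $\sigma$ the \emph{antipode} of the
pair $(A,h)$, as in \cite{Szl}. The algebra $B$ has the two central subalgebras
\[
Z_+=\{b: a\act b=\epsilon(a)\cdot b\ \mbox{ for all }a\},\qquad
Z_-=\{b:s(b)=t(b)\}.
\]
(For centrality, take $a\in t(B)$ in the first case, and use the injectivity of
$s$ in the second.)

A \emph{Hopf datum} $D$ consists of a Hopf algebroid with a Frobenius integral
and, for each sign, a commutative algebra $K_\pm$, an algebra map
$\iota_\pm:K_\pm\to Z_\pm$ and a $K_\pm$-linear map $\tau_\pm:B\to K_\pm$, such
that
\begin{align}
\iota_+\tau_+(b)&=h\act b, & \iota_-\tau_-(b)&=\la1,s(b)\ra,\label{lift}\\
\tau_+\epsilon\sigma&=\tau_+\epsilon, & \tau_-\phi\sigma&=\tau_-\phi.\label{inv}
\end{align}
It is \emph{involutive} if $\sigma^2=id_A$. A morphism of Hopf data is a family
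of algebra maps on $A,B,K_+,K_-$ that preserves $s$, $t$, $\Delta$, $\epsilon$,
$h$, $\la\ ,\ \ra$, $\iota_\pm$ and $\tau_\pm$. The algebras $K_\pm$ will be
the spaces of $0$-boxes.

\section{Planar algebras}

We use the standard description of Jones' planar algebras \cite{Jns} as pivotal
$2$-categories (see \cite{Ghs}), which lets us write pictures as formulae.

Let $X$ be a vertical string with a white ($+$) region on its left and a black
($-$) region on its right, and let $Y$ be the oppositely shaded string. A
\emph{word} is an alternating word in $X$ and $Y$, or one of the two empty
words $I_\pm$. A \emph{rigid planar algebra} $P$ is a strict $\k$-linear
$2$-category with objects $\pm$ and with the words as $1$-cells, together with
cups and caps
\[
u_+:I_+\to XY,\quad e_+:XY\to I_+,\quad u_-:I_-\to YX,\quad e_-:YX\to I_-
\]
such that
\[
(Xe_-)(u_+X)=1_X=(e_+X)(Xu_-),\qquad (e_-Y)(Yu_+)=1_Y=(Ye_+)(u_-Y).
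\]
Here $fg$ is the vertical and $f\times g$ the horizontal composite of
$2$-cells, and $VfW=1_V\times f\times1_W$ for words $V,W$. Morphisms are linear
$2$-functors that fix the words and preserve the cups and caps. The term
`rigid' is borrowed from \cite{Brn}.

We put $P_{0_\pm}=\End(I_\pm)$, and for $n\geq1$ we let $P_n$ be the
endomorphism algebra of the word of length $n$ beginning with $X$. Bending
strings identifies $P_n$ with every space $\Hom(V,W)$ in which $V$ and $W$ have
$2n$ letters altogether, and morphisms respect these identifications.

Let $\bar W$ be the word $W$ read backwards with $X$ and $Y$ interchanged, and
let $u_W:I_\pm\to W\bar W$ and $e_W:W\bar W\to I_\pm$ be the nested cups and
caps. The \emph{half turn} $\sigma(f):\bar W\to\bar V$ of $f:V\to W$ is defined
by either of the equivalent equations
\begin{equation}\label{turn}
e_W(f\bar W)=e_V(V\sigma(f)),\qquad (\sigma(f)W)u_{\bar W}=(\bar Vf)u_{\bar V}.
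\end{equation}
It is bijective, reverses both compositions, interchanges $u_\pm$ with $e_\pm$,
and fixes $P_{0_\pm}$ pointwise. Thus $\sigma^2$ is an automorphism of $P$. A
\emph{planar algebra} is a rigid planar algebra in which $\sigma^2$ is the
identity.

Put $Q=XY$, $u=u_+$, $e=e_+$, $m=Xe_-Y$ and $d=Xu_-Y$. Then $(Q,m,u,d,e)$ is a
Frobenius algebra, with $u_Q=du$ and $e_Q=em$. The spaces $F_n=\Hom(Q^n,Q)$,
$n\geq0$, form a graded algebra with unit $u$ under
\[
f\cdot g=m(f\times g).
\]
The map $f\mapsto\hat f=(Xe_-)(fX)$ is a bijection $F_n\to\Hom(Q^nX,X)$, and
\begin{equation}\label{hat}
\widehat{f\cdot g}=\hat f\,(Q^p\hat g)\qquad(f\in F_p).
\end{equation}
Let $A=F_1=P_2$, an algebra under composition. Let $B=F_0$, which by
(\ref{hat}) is isomorphic to the algebra $P_1$. Let $K_\pm=P_{0_\pm}$. For
$b\in B$ write $b^+=\hat bY$ and $b^-=Y\hat b$. The \emph{structure maps} of
$P$ are $\sigma|_A$ and
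\begin{gather*}
s(b)=b\cdot1_Q=b^+,\qquad t(b)=1_Q\cdot b,\qquad \epsilon(a)=au,\qquad h=ue,\\
a*a'=(a\cdot a')d,\qquad \la a,a'\ra=(a\cdot a')du,\qquad \phi(a)=\la a,1\ra,\\
\iota_+(z)=uz,\qquad \iota_-(z)=(XzY)u,\qquad \tau_\pm(b)=e_\pm b^\pm u_\pm.
\end{gather*}
Note that $s(b)f=b\cdot f$ and $t(b)f=f\cdot b$ for $f\in F_n$. The $1$-boxes
corresponding to $\iota_+(z)$ and $\iota_-(z)$ are $zX$ and $Xz$. Hence the
$\iota_\pm$ are algebra maps and the $\tau_\pm$ are $K_\pm$-linear. Also
\begin{equation}\label{zs}
a\,\iota_+(z)=\epsilon(a)\cdot\iota_+(z),\qquad s\iota_+(z)=zQ,\qquad
s\iota_-(z)=XzY=t\iota_-(z).
\end{equation}

We say that $P$ has \emph{depth two} if $P_3=P_2EP_2$, where $E=X(u_-e_-)$ is
the unnormalised Jones projection. For invertible modulus this is the
definition in \cite{KdySnd}. Write $V\prec W$ if $1_V$ is a finite sum of
$2$-cells that factor through $W$. Every $2$-cell $X\to QX$ has the form
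$(aX)(Xu_-)$, and every $2$-cell $QX\to X$ has the form $(Xe_-)(aX)$. So depth
two means precisely that $XYX\prec X$. It implies that $Q^nX\prec X$,
$Q^n\prec Q$ and $(YX)^n\prec YX$ for all $n\geq1$.

\begin{Lemma}\label{depth}
If $P$ has depth two, the dot product gives bijections $A^{\otimes_Bn}\to F_n$
for all $n\geq1$. Conversely, if this map is onto for $n=2$, then $P$ has depth
two.
\end{Lemma}

\begin{proof}
Let $1_{QX}=\sum_if_ig_i$ with $f_i:X\to QX$ and $g_i:QX\to X$. By (\ref{hat}),
the product $F_p\otimes_BF_1\to F_{p+1}$ is the map
\[
\Hom(Q^pX,X)\otimes_{\End(X)}\Hom(QX,X)\to\Hom(Q^{p+1}X,X),\qquad
x\otimes y\mapsto x(Q^py).
\]
Its inverse is $v\mapsto\sum_iv(Q^pf_i)\otimes g_i$. Induction gives the first
assertion.

For the converse, consider the linear map $F_2\to\End(QX)$ given by
$f\mapsto(Q\hat f)(u_QQX)$. It sends $ue_Q$ to $1_{QX}$. It sends $a\cdot a'$
to $(Q\hat a)(u_QX)\widehat{a'}$, which factors through $X$.
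\end{proof}

In depth two we can therefore define one more structure map,
$\Delta:A\to A\otimes_BA$, by
\begin{equation}\label{cop}
am=a_1\cdot a_2.
\end{equation}
Let $\rho:A\to\End(YX)$ be the bijection $\rho(a)=(e_-YX)(YaX)(YXu_-)$, which
rotates a box by one click.

\begin{Lemma}\label{ident}
If $P$ has depth two, its structure maps satisfy {\rm(\ref{dual})--(\ref{inv})}.
Moreover
\begin{equation}\label{close}
e\,\sigma(a)=e\,\epsilon(a)^+,\qquad e_-\rho(a)=e_-\phi(a)^-,\qquad
\rho(\sigma(a))u_-=\phi(a)^-u_-.
\end{equation}
\end{Lemma}

\begin{proof}
The pairing is a bimodule map on $A\otimes_BA$ because the dot product is
associative. Since $(mQ)(Qu_Q)=d$, we have
\[
a_1\cdot\la a_2,a'\ra=(a_1\cdot a_2\cdot a')(Qu_Q)=(a\cdot a')(mQ)(Qu_Q)=a*a',
\]
and in the same way $\la a,a'_1\ra\cdot a'_2=a*a'$. The unit and counit laws of
$Q$ give $h*a=a=a*h$, so (\ref{dual}) holds. By (\ref{turn}),
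$hm(aQ)=hm(Q\sigma(a))$, which by Lemma \ref{depth} says that
\begin{equation}\label{slide}
h_1a\otimes h_2=h_1\otimes h_2\sigma(a).
\end{equation}
Applying $\la1,-\ra$ to the first factor completes the proof of
(\ref{derived}). Equations (\ref{lift}) read $ueb=hs(b)u$ and
$(X\tau_-(b)Y)u=m(Qs(b))du$, and both hold by definition.

By (\ref{turn}), $\sigma(b)=em(bQ)=eb^+$ for $b\in B$. Taking $b=au$ gives the
first equation of (\ref{close}). For the other two, consider the partial traces
\[
x(a)=(Xe_-)(aX)(Xu_-),\qquad y(a)=(e_-Y)(Ya)(u_-Y).
\]
We have $x(a)Y=a*1$, so $Yx(a)=\phi(a)^-$. The interchange law gives
$e_-\rho(a)=e_-(Yx(a))$ and $\rho(a)u_-=(y(a)X)u_-$. Finally
$y(\sigma(a))=\sigma(x(a))$, and $(\sigma(x(a))X)u_-=(Yx(a))u_-$ by
(\ref{turn}). This proves (\ref{close}). Using it to evaluate $e\sigma(a)u$ and
$e_-\rho(\sigma(a))u_-$ in two ways each, we obtain (\ref{inv}).
\end{proof}

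\section{Definition of $P(D)$}

Let $D$ be a Hopf datum. We define $P(D)$ to be the rigid planar algebra
generated by a $2$-box $[a]:Q\to Q$ for each $a\in A$ and a $0$-box
$[z]:I_\pm\to I_\pm$ for each $z\in K_\pm$, subject to the following relations.
\begin{itemize}
\item[(L)] The maps $a\mapsto[a]$ and $z\mapsto[z]$ are unital $\k$-algebra
homomorphisms.
\item[(I)] $[h]=ue$.
\item[(C)] $([a]\cdot[a'])d=[a*a']$.
\item[(E)] $[a]m=[a_1]\cdot[a_2]$, for every way of writing $\Delta(a)$ as a sum
of simple tensors.
\item[(Z)] $[z]Q=[s\iota_+(z)]$ for $z\in K_+$, and $X[z]Y=[s\iota_-(z)]$ for
$z\in K_-$.
\item[(M)] $e_\pm\,([s(b)]u)^\pm\,u_\pm=[\tau_\pm(b)]$ for $b\in B$.
\end{itemize}
Relation (E) plays the part of the exchange relation of \cite{Lnd,KdySnd}, and
(M) that of the modulus relation. No scalar is inverted in any of the
relations.

Taking $a=0$ in (E) shows that the dot product of boxes is balanced over $B$.
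So for $n\geq1$ there is a linear map
\[
\pi_n:A^{\otimes_Bn}\to F_n,\qquad
a^1\otimes\cdots\otimes a^n\mapsto[a^1]\cdot\ldots\cdot[a^n],
\]
where $F_n$ is formed in $P(D)$. Define also $\pi_0:B\to F_0$ by
$\pi_0(b)=[s(b)]u$.

\section{Properties of $P(D)$}

We first bound $P(D)$ from above, and then construct a model which shows that
there is no further collapse.

\begin{Lemma}\label{span}
The maps $\pi_n$, $n\geq0$, and the maps $K_\pm\to P(D)_{0_\pm}$ are onto.
\end{Lemma}

\begin{proof}
Let $U_n$ be the image of $\pi_n$. An element $f\in F_0$ is determined by $fe$,
since $f=((fe)\cdot1_Q)du$. By (L) and (I), $[a]ue=[ah]=[s\epsilon(a)]ue$. Hence
$[a]u=[s\epsilon(a)]u$, and $U_0=\{[a]u:a\in A\}$. Since $(eQ)d=1_Q$,
\[
([a]u)\cdot[a']=(([a]ue)\cdot[a'])d=[(ah)*a'].
\]
Similarly $[a']\cdot([a]u)\in U_1$, and composing with $u$ shows that
$U_0\cdot U_0\subset U_0$. As $u\in U_0$, it follows that $U_p\cdot U_q$ spans
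$U_{p+q}$ for all $p,q\geq0$.

Every $2$-cell between powers of $Q$ is a linear combination of vertical
composites of layers $Q^igQ^j$, where $g:Q^q\to Q^p$ is one of
\[
m,\quad d,\quad u,\quad e,\quad [a],\quad [z]\ \ (z\in K_+),\quad
X[z]Y\ \ (z\in K_-).
\]
In each case $U_pg\subset U_q$. For $m$ this is (E), for $d$ it is (C), and for
$u$ it was shown above. For $e$ and $[a]$ it follows from (I) and (L). For the
$0$-boxes it follows from (Z) and (L), using $u[z]=([z]Q)u$. Now
\[
(f\cdot f'\cdot f'')(Q^igQ^j)=f\cdot(f'g)\cdot f''
\qquad(f\in U_i,\ f'\in U_p,\ f''\in U_j),
\]
so the family $(U_n)$ is stable under composition with layers on the right. It
contains $1_Q$, and therefore $U_n=F_n$ for all $n$.

In a composite of layers $I_\pm\to I_\pm$, the last layer that is not a $0$-box,
if there is one, must be the cap $e_\pm$. So the composite is either $[z]$ or
$[z]e_\pm f^\pm u_\pm$ with $f\in F_0=U_0$. By (M) and (L), it comes from
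$K_\pm$.
\end{proof}

\begin{Proposition}\label{model}
Let $A$ be a Hopf algebroid over $B$ with a Frobenius integral $h$. There is a
rigid planar algebra $M$ of depth two whose algebras $A,B$ and structure maps
$s,t,\Delta,\epsilon,h$ are the given ones, and for which $\iota_\pm$ maps
$M_{0_\pm}$ isomorphically onto $Z_\pm$.
\end{Proposition}

\begin{proof}
Let $\CC$ be $\CM$ with its arrows reversed, regarded as a strict monoidal
category. The regular module is a Frobenius algebra $G$ in $\CC$, with
multiplication $\Delta$, unit $\epsilon$, comultiplication $*$ and counit
$\eta$. Let $X$ be the forgetful functor from left $G$-modules in $\CC$ to
$\CC$, and let $Y=G\otimes-$ be the free module functor. Words then denote
functors that commute with tensoring on the right by objects $C$ of $\CC$. The
$2$-cells of $M$ are to be the natural transformations $\theta$ with
$\theta_{N\otimes C}=\theta_N\otimes C$.

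Let $u_+$ and $e_+$ be given by the unit and counit of $G$. On a $G$-module
$N$, let $e_-$ be the action, and let $u_-$ be the composite
$N\to G\otimes G\otimes N\to G\otimes N$ of the coevaluation and the action.
These form the usual two-sided adjunction of a Frobenius algebra
\cite{Str,Lda}, for which $m$ and $d$ are the multiplication and
comultiplication of $G$. So $M$ is a rigid planar algebra.

A $2$-cell between powers of $Q$ is determined by its component at the unit
object, and this component is arbitrary. Evaluation at $1\in A$ thus gives
\[
F_n=\Hom_A(A,A^{\otimes_Bn})=A^{\otimes_Bn},\qquad F_0=B.
\]
Under this identification, composition on the left with $a\in F_1$ is the
action of $a$. Because $\Delta(1)=1\otimes1$, the dot product is $\otimes_B$.
The cells $u$, $m$ and $ue$ become $1\in B$, $1\otimes1$ and $h$. Hence $M$ has
depth two by Lemma \ref{depth}, and $s,t,\Delta,\epsilon,h$ are as stated.

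By (\ref{zs}), $\iota_\pm$ takes values in $Z_\pm$. The map $\iota_+$ is
evaluation at $1$ on $\End_A(B)$. It is injective because $B=A\act1$, and
$b\in Z_+$ is the image of $b'\mapsto b'\cdot b$. Next, $\iota_-(z)$ determines
$XzY$, that is, the components of $z$ on free modules. These determine $z$,
since each action map $G\otimes N\to N$ is a module map that is a split
epimorphism in $\CC$. Finally, an element $b\in Z_-$ is a morphism from the
unit of $\CC$ to $G$ with $m(b\otimes G)=m(G\otimes b)$. It therefore acts on
all $G$-modules by module maps, and this action is a $2$-cell $z$ with
$\iota_-(z)=b$.
\end{proof}

By Lemma \ref{ident}, the maps $\la\ ,\ \ra$, $*$, $\sigma$ and $\phi$ of $M$
are also those of $(A,h)$. It remains to adjust the $0$-boxes.

\begin{Proposition}\label{zero}
For every Hopf datum $D$ there is a rigid planar algebra of depth two whose
algebras $A,B,K_\pm$ and structure maps are those of $D$.
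\end{Proposition}

\begin{proof}
Take $M$ as above and identify $M_{0_\pm}$ with $Z_\pm$. In this proof,
$\iota=\iota_\pm$ and $\tau_\pm$ denote the maps of $D$. For each non-empty word
$W$, and for $g:I_\pm\to W$ and $f:W\to I_\pm$ in $M$, we construct an element
$\{f,g\}\in K_\pm$, bilinear in $f$ and $g$, such that
\begin{equation}\label{brace}
\iota\{f,g\}=fg,\qquad \{\iota(z)f,g\}=z\{f,g\}=\{f,g\,\iota(z)\},\qquad
\{fv,g\}=\{f,vg\}.
\end{equation}
In the last equation $v$ is any $2$-cell between non-empty words for which $fvg$
is defined.

First let $W=Q_\pm$, where $Q_+=XY$ and $Q_-=YX$. Then $f=e_\pm b^\pm$ and
$g=c^\pm u_\pm$ for unique $b,c\in B$, and we set
$\{f,g\}=\tau_\pm(b\cdot c)$. The first equation of (\ref{brace}) holds because
(\ref{lift}) holds both in $D$ and in $M$. The second holds because $\tau_\pm$
is $K_\pm$-linear. The third is clear when $v=b^\pm$. Absorbing such factors
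into $v$, we need only check it for $f=e_\pm$, $g=u_\pm$ and arbitrary
$v\in\End(Q_\pm)$. Write $v=\sigma(a)$ for the sign $+$, and
$v=\rho(\sigma(a))$ for the sign $-$. By (\ref{close}),
\begin{align*}
\{e_+v,u_+\}&=\tau_+\epsilon(a), & \{e_+,vu_+\}&=\tau_+\epsilon\sigma(a),\\
\{e_-v,u_-\}&=\tau_-\phi\sigma(a), & \{e_-,vu_-\}&=\tau_-\phi(a).
\end{align*}
So what is required is exactly (\ref{inv}).

For general $W$, write $1_W=\sum_if_ig_i$ with each term factoring through
$Q_\pm$, and set $\{f,g\}=\sum_i\{ff_i,g_ig\}$. If $v:W\to W'$ and
$1_{W'}=\sum_jf'_jg'_j$ is a similar decomposition, then
\[
\{fv,g\}=\sum_{i,j}\{ff'_j(g'_jvf_i),g_ig\}
=\sum_{i,j}\{ff'_j,(g'_jvf_i)g_ig\}=\{f,vg\}.
\]
This proves the third equation of (\ref{brace}), and for $v=1_W$ it shows that
the choice of decomposition is immaterial. The first two equations follow from
the case $W=Q_\pm$.

Now form $M'$ from $M$ by replacing $M_{0_\pm}$ with $K_\pm$. Both composites of
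two elements of $K_\pm$ are their product. An element of $K_\pm$ composes with
any other $2$-cell through $\iota$. A composite $I_\pm\to W\to I_\pm$, with $W$
non-empty, is $\{f,g\}$. All other composites are unchanged.

The evident map $M'\to M$ preserves composites and is injective on every space
other than $K_\pm$. So only those $2$-category axioms that are equations in
$K_\pm$ need to be checked. Associativity and the unit laws follow from
(\ref{brace}) and the algebra axioms of $K_\pm$. The interchange law concerns
composites $I_\pm\stackrel{g}{\to}W\stackrel{f}{\to}I_\pm$ and
$I_\pm\stackrel{g'}{\to}W'\stackrel{f'}{\to}I_\pm$. If $W$ or $W'$ is empty, it
follows from the second equation of (\ref{brace}) and the commutativity of
$K_\pm$. Otherwise
\[
\{f\times f',g\times g'\}=\{f(Wf'),g\times g'\}=\{f,g\,\iota\{f',g'\}\}
=\{f,g\}\{f',g'\}.
\]
Thus $M'$, with the cups and caps of $M$, is a rigid planar algebra of depth
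two. By construction its structure maps are those of $D$.
\end{proof}

The results of this section combine as follows.

\begin{Theorem}\label{pres}
Let $D$ be a Hopf datum. Then $P=P(D)$ has depth two, its structure maps are
those of $D$, and
\[
P_{0_\pm}\cong K_\pm,\qquad P_1\cong B,\qquad
P_n\cong A^{\otimes_B(n-1)}\quad(n\geq2).
\]
Any rigid planar algebra of depth two with these structure maps is canonically
isomorphic to $P$. Moreover, $P$ is a planar algebra if and only if $D$ is
involutive.
\end{Theorem}

\begin{proof}
Let $P'$ be any rigid planar algebra of depth two with the structure maps of
$D$. One exists by Proposition \ref{zero}. The defining relations of $P$ hold in
$P'$, by (\ref{zs}), (\ref{cop}) and the definitions of the structure maps. So
there is a morphism $P\to P'$ with $[a]\mapsto a$ and $[z]\mapsto z$. Composing
it with any of the surjections of Lemma \ref{span} gives a bijection, by Lemma
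\ref{depth} applied to $P'$. Hence it is bijective on $P_{0_\pm}$ and on every
$F_n$. By bending strings, it is an isomorphism.

The automorphism $\sigma^2$ of $P$ fixes the generators $[z]$ and sends $[a]$
to $[\sigma^2(a)]$. This proves the last assertion.
\end{proof}

\section{From planar algebras to Hopf algebroids}

We now show that the construction of \S3 accounts for every rigid planar
algebra of depth two.

\begin{Proposition}\label{datum}
The structure maps of a rigid planar algebra $P$ of depth two form a Hopf datum
$D(P)$.
\end{Proposition}

\begin{proof}
From $s(b)f=b\cdot f$ and $t(b)f=f\cdot b$ we see that $s$ is a homomorphism,
that $t$ is an antihomomorphism, and that their images commute. The maps
$a\mapsto am$ and $a\mapsto au$ commute with composition on the left, so
$\Delta$ and $\epsilon$ are bimodule maps. By (\ref{cop}),
\begin{equation}\label{meas}
a(f\cdot g)=(a_1f)\cdot(a_2g)\qquad(f\in F_p,\ g\in F_q).
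\end{equation}
By Lemma \ref{depth}, identities in $A^{\otimes_Bn}$ may be checked in $F_n$.
Apply (\ref{meas}) to the two bracketings of $1_Q\cdot1_Q\cdot1_Q$ to get
coassociativity. Apply it to those of $1_Q\cdot b\cdot1_Q$ to get
$a_1t(b)\otimes a_2=a_1\otimes a_2s(b)$. Apply it to
$u\cdot1_Q=1_Q=1_Q\cdot u$ to get the counit laws, and to $a'm=a'_1\cdot a'_2$
to see that $\Delta$ is multiplicative. Clearly $\Delta$ and $\epsilon$ are
unital. The remaining axiom for $\epsilon$ follows from $s(b)u=b=t(b)u$, which
also shows that $a\act b=ab$. So $A$ is a bialgebroid.

We have $ah=(au)e=s\epsilon(a)h$, so $h$ is a Frobenius integral by Lemma
\ref{ident}. Composing (\ref{meas}) with $du$ shows that the pairing is
$A$-linear, so $A$ is a Hopf algebroid by Lemma \ref{galois}. The algebras
$K_\pm$ are commutative by the interchange law, and $\iota_\pm$ maps into
$Z_\pm$ by (\ref{zs}). Equations (\ref{lift}) and (\ref{inv}) are part of Lemma
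\ref{ident}.
\end{proof}

\begin{Theorem}\label{main}
Over any commutative ring, $D\mapsto P(D)$ and $P\mapsto D(P)$ are mutually
inverse equivalences between the category of Hopf data and the category of
rigid planar algebras of depth two. They restrict to an equivalence between
involutive Hopf data and planar algebras of depth two.
\end{Theorem}

\begin{proof}
A morphism $D\to D'$ takes the relations of $P(D)$ to relations of $P(D')$, and
so induces a morphism $P(D)\to P(D')$. A morphism $P\to P'$ preserves all the
structure maps, $\Delta$ being preserved by (\ref{cop}) and Lemma \ref{depth}.
So both constructions are functors. Theorem \ref{pres} gives isomorphisms
$D\cong D(P(D))$ and $P(D(P))\cong P$, whose naturality is clear on generators.
It also gives the last assertion.
\end{proof}

When the $\iota_\pm$ are injective, (\ref{lift}) determines $\tau_\pm$. It also
implies (\ref{inv}), since both (\ref{lift}) and (\ref{inv}) hold in the model
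$M$ of Proposition \ref{model}. Call $P$ \emph{connected} if $P_{0_\pm}=\k$.
Over a field we conclude that connected planar algebras of depth two with
$P_1\neq0$ correspond to the non-zero pairs $(A,h)$ for which $\sigma^2=id$ and
both $h\act B$ and $\la1,s(B)\ra$ consist of scalars.

Weak Hopf algebras would not suffice here, even for connected spherical planar
algebras of non-zero modulus. Let $\k$ be a field of characteristic $2$, and let
$V$ be the permutation module of ${\mathbb Z}/2$ acting non-trivially on three
points. The equivariant maps between tensor powers of $V$ form such a planar
algebra, of modulus $3=1$. It has depth two, because both indecomposable modules
are summands of $V$. But $B=\End_{{\mathbb Z}/2}(V)$ is not semisimple, whereas
the base of a weak Hopf algebra always is.

\section{The irreducible case}

Call $P$ \emph{irreducible} if $P_1=\k$. If $B=\k$, then $A$ is a Hopf algebra
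$H$, with antipode $S$, and (\ref{dual}) forces $H$ to be finitely generated and
projective over $\k$. We call such Hopf algebras \emph{finite}. Over a field,
the left integrals of a finite Hopf algebra form a line, and every non-zero one
is a Frobenius integral \cite{LrsSwd}. More generally, Frobenius integrals exist
whenever $\k$ has trivial Picard group \cite{Prg}.

The \emph{modular character} $\alpha$ of $H$ is defined by $ha=\alpha(a)h$. For a
character $\beta$ and a grouplike element $p$, put
\[
\ad^\beta(a)=\beta^{-1}(a_1)\,a_2\,\beta(a_3),\qquad \ad_p(a)=pap^{-1}.
\]
These are Hopf algebra automorphisms, and $\ad^{\beta\beta'}=\ad^\beta\ad^{\beta'}$.

\begin{Theorem}\label{irred}
Isomorphism classes of connected irreducible rigid planar algebras of depth two
correspond bijectively to isomorphism classes of pairs $(H,h)$, where $H$ is a
finite Hopf algebra and $h$ is a Frobenius integral. For the rigid planar
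algebra $P$ of $(H,h)$ the following hold.
\begin{itemize}
\item[(a)] $P_n\cong H^{\otimes(n-1)}$ for all $n\geq1$.
\item[(b)] The two closed loops have the values $\epsilon(h)$ and $\phi(1)$, and
$\phi$ is the left integral of $H^*$ with $\phi(h)=1$.
\item[(c)] $P$ is a planar algebra if and only if $S^2=\ad^\alpha$.
\end{itemize}
\end{Theorem}

\begin{proof}
By the remark after Theorem \ref{main}, the pair $(H,h)$ extends uniquely to a
Hopf datum with $K_\pm=B=\k$. So the bijection and (a) follow from Theorems
\ref{main} and \ref{pres}. The loops are $\tau_\pm(1)$, and are given by
(\ref{lift}). The two formulae for $a*1$ give $a_1\phi(a_2)=\phi(a)1$, and
$h*1=1$ gives $\phi(h)=1$. This proves (b). Next,
\[
h_1a\otimes h_2=h_1a_1\otimes h_2a_2S(a_3)=h_1\otimes h_2\,\alpha(a_1)S(a_2).
\]
Hence $\sigma(a)=\alpha(a_1)S(a_2)$ by (\ref{derived}) and (\ref{dual}). It
follows that
\[
\sigma^2(a)=\alpha(a_1)S^2(a_2)\alpha^{-1}(a_3)=S^2(\ad^\alpha)^{-1}(a),
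\]
which proves (c).
\end{proof}

Thus $\sigma$ is the twisted antipode of Connes and Moscovici \cite{CnnMsc}, as
was observed for double algebras in \cite{Szl}. In their language, (c) asks that
$(\alpha,1)$ be a modular pair in involution.

For the rest of the paper $\k$ is an arbitrary field. Pairing (\ref{slide}) with
$a'$ on the left and with $1$ on the right gives $\la a',a\ra=\phi(a'\sigma(a))$.
If $\alpha=\epsilon$ and $S^2=id$, computing the trace of $id_H$ from
(\ref{dual}) therefore gives the familiar formula (cf. \cite{LrsRdf})
\begin{equation}\label{dim}
\dim H=\la h_2,h_1\ra=\phi(h_2S(h_1))=\epsilon(h)\phi(1)\quad\mbox{in }\k.
\end{equation}
The theorem of \cite{KdySnd} is recovered as follows, and several of its
hypotheses become conclusions.

\begin{Corollary}
Let $0\neq\delta\in\k$. A connected irreducible rigid planar algebra of depth two
in which both loops have the value $\delta$ is a spherical, non-degenerate planar
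algebra. Up to isomorphism, these correspond bijectively to the semisimple and
cosemisimple Hopf algebras with $\dim H=\delta^2$ in $\k$.
\end{Corollary}

\begin{proof}
By Maschke's theorem \cite{LrsSwd}, $\epsilon(h)$ and $\phi(1)$ are both non-zero
exactly when $H$ is semisimple and cosemisimple. In that case $\alpha=\epsilon$,
and $S^2=id$ by \cite[Theorem 3.1]{TngGlk}. So $P$ is a planar algebra. There is
a unique $h$ with $\epsilon(h)=\delta$, and by (\ref{dim}) it has
$\phi(1)=\delta$ exactly when $\dim H=\delta^2$. This gives the bijection.

The two closures of a $1$-box agree, so $P$ is spherical, as in \cite{KdySnd}.
Let $0\neq v\in\Hom(Q^{n-1}X,X)\cong P_n$. Since $Q^{n-1}X\prec X$, there is an
$f:X\to Q^{n-1}X$ such that $vf$ is a non-zero scalar. The closure of $vf$ is a
network of non-zero value containing $v$ once. By sphericality it is the picture
trace of the product of $v$ with some element of $P_n$.
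\end{proof}

\section{Hopf algebras that have a planar algebra}

Call a finite-dimensional Hopf algebra \emph{planar} if $S^2=\ad^\alpha$. Let
$\lambda$ be a non-zero right integral of $H^*$, and let $g\in H$ be the
distinguished grouplike element, defined by $f\lambda=f(g)\lambda$ for
$f\in H^*$. Radford \cite{Rdf1} proved that
\begin{equation}\label{radford}
S^4=\ad_g\ad^\alpha,
\end{equation}
and hence that $S$ has finite order. Thus \emph{$H$ is planar if and only if
$S^2=\ad_g$}. The element $g$ plays a corresponding role in Shimizu's work on
pivotal module categories \cite{Shm}. The modular character of $H^*$ is
evaluation at $g^{-1}$, and $\ad^{g^{-1}}$ is the transpose of $\ad_g$. So $H$ is
planar if and only if $H^*$ is.

Every cocommutative $H$ is planar, since then $S^2=id=\ad^\alpha$. So every
finite group scheme has a planar algebra, in any characteristic.

For an example in characteristic $0$, let $q$ be a primitive $N$-th root of
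unity, $N\geq2$. The Taft algebra is generated by a grouplike $w$ and an element
$x$, with $w^N=1$, $x^N=0$, $wx=qxw$ and $\Delta(x)=x\otimes1+w\otimes x$. Here
$h=\sum_iw^ix^{N-1}$, so $\alpha(w)=q$, $\alpha(x)=0$ and
$S^2(x)=q^{-1}x=\ad^\alpha(x)$. This gives a connected irreducible planar algebra
of depth two and modulus $0$, with $\dim P_n=N^{2n-2}$.

On the other hand, if $\alpha=\epsilon$ then $H$ is planar only when $S^2=id$. In
characteristic $0$ this forces $H$ to be semisimple, by (\ref{dim}). So the small
quantum group $u_q(\mathfrak{sl}_2)$, for instance, has only a rigid planar
algebra. The assertion that every semisimple Hopf algebra in positive
characteristic is planar is equivalent to Kaplansky's conjecture that its
antipode is an involution, and we do not settle it.

Our last result measures how far a Hopf algebra can be from a planar one. Call
$H$ \emph{pivotal} if $S^2=\ad_p$ for some grouplike $p$. Call it
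\emph{copivotal} if $S^2=\ad^\beta$ for some character $\beta$, that is, if $H^*$
is pivotal.

\begin{Theorem}\label{subq}
Let $H$ be a finite-dimensional Hopf algebra over a field.
\begin{itemize}
\item[(a)] $H$ is a Hopf algebra retract of a planar Hopf algebra if and only if
it is pivotal and copivotal.
\item[(b)] $H$ is a Hopf subalgebra of a planar Hopf algebra if and only if it is
copivotal. It is a Hopf quotient of one if and only if it is pivotal.
\item[(c)] $H$ is always a Hopf subalgebra of a Hopf quotient of a planar Hopf
algebra.
\end{itemize}
\end{Theorem}

\begin{proof}
Planar Hopf algebras are pivotal and copivotal. The first property passes to
quotients and the second to Hopf subalgebras. This proves necessity in (a) and
(b).

(a) Suppose that $S^2=\ad_p=\ad^\beta$, and put $\gamma=g^{-1}p$. By
(\ref{radford}),
\begin{equation}\label{pair}
S^2=\ad^\beta,\qquad \ad^{\alpha\beta^{-1}}=\ad_\gamma.
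\end{equation}
Let $r$ be the order of $\gamma$. Let $w$ generate a group of order two, and let
$\mathrm{sgn}$ be the character with $\mathrm{sgn}(w)=-1$. Then $H$ is a retract of
$H^{\otimes r}\otimes\k\la w\ra$, whose modular character is
$\alpha^{\otimes r}\otimes\epsilon$. Replace $H$ by this Hopf algebra, $\beta$ by
$\beta^{\otimes r}\otimes\mathrm{sgn}$, and $\gamma$ by
$\gamma^{\otimes r}\otimes w$. Then (\ref{pair}) still holds, and in addition
\[
\alpha(\gamma)=1,\qquad\beta(\gamma)=-1.
\]

Put $\chi=\alpha\beta^{-1}$. The second equation of (\ref{pair}) says that
$a_1\chi(a_2)\gamma=\chi(a_1)\gamma a_2$. So $\chi$ and $\gamma$ define a
one-dimensional Yetter--Drinfeld module $\k x$, with braiding $\chi(\gamma)=-1$.
In every characteristic, $\k[x]/(x^2)$ is then a braided Hopf algebra with $x$
primitive. Its Radford biproduct \cite{Rdf2} with $H$ is a Hopf algebra
$L=H\oplus xH$ that has $H$ as a retract, and in which
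\[
x^2=0,\qquad ax=\chi(a_1)\,xa_2,\qquad \Delta(x)=x\otimes1+\gamma\otimes x.
\]

We claim that $L$ is planar. The element $hx$ is a non-zero left integral of $L$,
and $(hx)x=0$. For $a\in H$ we have $xa=\chi^{-1}(a_1)a_2x$, so
\[
(hx)a=(\chi^{-1}\alpha)(a)\,hx=\beta(a)\,hx.
\]
Thus the modular character $\alpha_L$ of $L$ restricts to $\beta$ on $H$ and
vanishes on $x$. By (\ref{pair}), $S^2$ and $\ad^{\alpha_L}$ agree on $H$. Also
\[
S^2(x)=\gamma^{-1}x\gamma=-x=\beta(\gamma)^{-1}x=\ad^{\alpha_L}(x).
\]
Both maps are algebra automorphisms, so they agree on $L$.

(b) and (c) We use the standard enlargement $H'=H\rtimes\k\la p\ra$ (see
\cite[\S6]{NgrNg}), where $p$ is a grouplike of the same order as $S^2$ and
$pap^{-1}=S^2(a)$. It is pivotal and contains $H$. Suppose that $S^2=\ad^\beta$
on $H$. Since $\beta S^2=\beta$, the character $\beta$ extends to $H'$ by
$\beta(p)=1$, and then $S^2=\ad^\beta$ on $H'$. By (a), $H'$ embeds in a planar
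Hopf algebra, and hence so does $H$. This is the first half of (b), and the
second half follows by duality. For arbitrary $H$, applying the second half of
(b) to $H'$ gives (c).
\end{proof}

\end{document}
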